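\documentclass{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
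\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Stability conditions on local $\PP^3$]{Stability conditions on local $\PP^3$ beyond the Bayer--Macr\`i--Toda bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Bogomolov--Gieseker type inequality for $\ch_3$ on $\PP^3$ and on the total space of its canonical bundle. This gives an explicit, larger family of geometric stability conditions. The new bound is strictly better than the known one except where a line bundle attains the latter, and it is optimal at the rational points of an unbounded open set of parameters. We also find the exact range in which Mao's conjecture on boundary points holds for the structure sheaf. Finally, we show that the natural correspondence between stability conditions on $\PP^3$ and on local $\PP^3$ does not extend to all geometric stability conditions.
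\end{abstract}

\maketitle

\section{Introduction}

Let $X=\mathrm{Tot}(\omega_{\PP^3})$, and let $D^b_0(X)$ be the bounded derived category of coherent sheaves supported on the zero section. This paper concerns the size and the boundary of the set of geometric stability conditions on $D^b_0(X)$.

\subsection{Background and History}

For local $\PP^2$, Bayer and Macr\`i \cite{BM11} determined all geometric stability conditions. The answer is governed by the Dr\'ezet--Le Potier refinement of the Bogomolov inequality, and it is the same as for $\PP^2$ itself.

For threefolds, Bayer, Macr\`i and Toda \cite{BMT14} proposed a double tilt construction and an inequality for $\ch_3$. Macr\`i \cite{Mac14} proved this inequality for $\PP^3$, and the resulting stability conditions are studied in \cite{BMS16,WZ24,Li25}. Mao \cite{Mao25} carried the construction over to $X$. For $\alpha>\beta^2/2$, put $\omega=\sqrt{2\alpha-\beta^2}$ and
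\[
Z^{\beta,\alpha,a}=-\ch_3^\beta+a\ch_1^\beta+\ii\Bigl(\ch_2^\beta-\frac{\omega^2}{2}\ch_0\Bigr).
\]
The main theorem of \cite{Mao25} says that $Z^{\beta,\alpha,a}$ is a stability function on the double tilt $\Coh_0^{\beta,\alpha}(X)$ if $a>\omega^2/6$.

Since then, Li \cite{Li26} has constructed stability conditions on all smooth projective varieties, and \cite{LLL26} induces them on the total spaces of many vector bundles, including the canonical bundles of Fano varieties. These works address existence. For $\PP^3$, the family predicted in every dimension by \cite[Conjecture 1.1]{Li25} is the one of \cite{BMS16}, and it also ends at $a=\omega^2/6$.

\subsection{Geometric stability conditions}

For $j\in\ZZ$, put
\[
u_j=(j-\beta-\omega)(j+1-\beta-\omega),\qquad v_j=(j-\beta+\omega)(j+1-\beta+\omega).
\]
Set $\varepsilon(\beta,\alpha)=0$ if $\beta+\omega$ or $\beta-\omega$ is an integer. Otherwise set
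\begin{equation}\label{eq:eps}
\varepsilon(\beta,\alpha)=\frac13\min\Bigl\{\frac{u_jv_j}{u_j+v_j}\ \Big|\ u_j>0,\ v_j>0\Bigr\}>0 .
\end{equation}

\begin{thm}[Theorem \ref{thm:stab} and Proposition \ref{prop:sharp}]\label{thm:A}
Let $\alpha>\beta^2/2$.
\begin{enumerate}
\item For every $a>\omega^2/6-\varepsilon(\beta,\alpha)$, the pair $(Z^{\beta,\alpha,a},\Coh_0^{\beta,\alpha}(X))$ is a geometric stability condition with the support property. The same holds on $\PP^3$.
\item Suppose that $\beta,\alpha$ are rational and that $\beta\pm\omega\notin\ZZ$. Suppose also that the minimum in \eqref{eq:eps} is attained at an index $j$ for which $\frac{(j+1-\beta)^2-\omega^2}{(j-\beta)^2-\omega^2}$ or its inverse lies in $(3,2+\sqrt3)$. Then $Z^{\beta,\alpha,a}$ is not a stability function on this heart for any $a\leqslant\omega^2/6-\varepsilon(\beta,\alpha)$.
\end{enumerate}
\end{thm}

When $\varepsilon=0$ no improvement is possible, because $\cO(\beta+\omega)$ or $\cO(\beta-\omega)[1]$ attains the old bound. Let $\delta$ be the smaller of the distances from $\beta\pm\omega$ to $\ZZ$. Then $\varepsilon=\delta(1+\delta)/3+o(1)$ as $\omega\to\infty$. Part (2) applies for all large $\omega$ when $\delta$ stays in a compact subset of $\bigl(\frac{\sqrt3-1}{2},\frac12\bigr)$.

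The bound has a simple meaning. The condition $a>\omega^2/6$ says that the argument of the cubic polynomial $z\mapsto Z(\cO(z))$ increases along the whole real line. Theorem \ref{thm:stab} shows that it suffices to test this from one integer to the next, and that the unit intervals containing $\beta\pm\omega$ may be skipped. It rests on a new inequality for tilt-semistable objects, Theorem \ref{thm:BG}.

\subsection{Boundary points}

Let $\beta<0$. Mao tilts $\Coh_0^{\beta,\beta^2}(X)$ at $i_*\cO$ to obtain a heart $\Coh_0^{\beta,i_*\cO}(X)$. By \cite[Conjecture 5.4]{Mao25}, there should be $a_0<\beta^2/6$ such that
\begin{equation}\label{eq:conj}
\ch_3^\beta(F)\leqslant a_0\ch_1^\beta(F)
\end{equation}
for all $\nu^{\beta,\beta^2}$-semistable $F$ of slope $\beta$ with $\Hom(i_*\cO,F)=0$. This is proved there for rational $\beta$ in $(-\frac32,-1)\cup(-\frac12,0)$, and it leads to boundary points of the geometric locus.

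\begin{thm}[Theorem \ref{thm:wall}]\label{thm:B}
Let $\beta<0$ be real. A number $a_0$ as in \eqref{eq:conj} exists if and only if $2\beta\notin\ZZ$. In that case, for all $a<\beta^2/6$ sufficiently close to $\beta^2/6$, the pair $(Z^{\beta,\beta^2,a},\Coh_0^{\beta,i_*\cO}(X))$ is a stability condition in $\partial\Stab^\geo(D^b_0(X))$.
\end{thm}

\subsection{Comparison with $\PP^3$}

In \cite[Question 1.1]{Mao25} it is asked whether the geometric loci of a variety and of the total space are homeomorphic, as they are for $\PP^2$. The homeomorphism for $\PP^2$ preserves central charges and matches the tilting constructions. There is no such map for $\PP^3$.

\begin{thm}[Theorem \ref{thm:comp}]\label{thm:C}
There is no continuous map $\Stab^\geo(D^b(\PP^3))\to\Stab(D^b_0(X))$ which preserves central charges and sends $(Z^{\beta,\alpha,a},\Coh^{\beta,\alpha}(\PP^3))$ to $(Z^{\beta,\alpha,a},\Coh^{\beta,\alpha}_0(X))$ for some $(\beta,\alpha,a)$ with $a>\omega^2/6$.
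\end{thm}

\subsection{Open questions}

We prove optimality only at the parameters described above.

\begin{question}
What is the optimal lower bound for $a$ at an arbitrary point $(\beta,\alpha)$?
\end{question}

Theorem \ref{thm:B} does not treat exceptional bundles of higher rank. Theorem \ref{thm:C} does not exclude an abstract homeomorphism unrelated to the tilting constructions.

\subsection{Plan of the paper}

Section \ref{sec:pre} collects known results. Section \ref{sec:BG} proves the inequality on $\PP^3$. It uses Macr\`i's method \cite{Mac14} of following a counterexample towards $\omega=0$, and Li's method \cite{Li19} of comparing Euler characteristics for a counterexample of least discriminant. The new point is that the inequality being tested is deformed along the way. Sections \ref{sec:geo}, \ref{sec:bd} and \ref{sec:comp} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

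\subsection{Notation}

We work over $\mathbb C$. The maps $i\colon\PP^3\to X$ and $\pi\colon X\to\PP^3$ are the zero section and the projection, and $\cD$ is either $D^b(\PP^3)$ or $D^b_0(X)$. We identify the two Grothendieck groups by $\pi_*$, and often write $E$ for $i_*E$. We use the formula \cite[Proposition 3.5]{Mao25}
\begin{equation}\label{eq:hom}
\Hom_X(i_*E,i_*F)=\Hom(E,F)\oplus\Hom(E(4),F[-1]).
\end{equation}
Chern characters are regarded as numbers, $\ch^\beta=e^{-\beta H}\ch$ and $\Delta=\ch_1^2-2\ch_0\ch_2$. We write $\hom=\dim\Hom$. Stability conditions satisfy the support property on $K(\cD)\cong\ZZ^4$. They are \emph{geometric} if all skyscraper sheaves $\cO_p$ are stable of the same phase.

\section{Preliminaries}\label{sec:pre}

\subsection{Paths of stability conditions}

For $\sigma=(Z,\cP)$, let $m_\sigma(E)$ be the mass of $E$ and $\phi^\pm(E)$ its extreme phases. For a linear form $W$, let $\|W\|_\sigma$ be the supremum of $|W(E)|/|Z(E)|$ over $\sigma$-stable objects. The \emph{speed} of a path $\sigma_r$ is $\|dZ_r/dr\|_{\sigma_r}$, and its \emph{length} is the integral of the speed.

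\begin{enumerate}
\item[(S1)] Along a path of length $L$, the functions $\log m_\sigma(E)$ and $\pi\phi^\pm(E)$ change by at most $L$ \cite[Lemma 2.5]{CF26}. In particular the constant in the support property stays bounded. By \cite[Theorem 7.1]{Bri07}, if a smooth path of central charges on $[0,r_0]$ has a lift of finite length over $[0,r_0)$, then the lift extends to $r_0$.
\item[(S2)] Along a path on which $\Im Z$ is constant, $\cP(0,1]$ and $\cP(1)$ are constant; see \cite[Section 1.2]{Li25}.
\item[(S3)] If $E\in\cP(0,1]$ is semistable, with a subobject $E'$ and a quotient $E''$ in this heart, then $-\Re Z(E')\leqslant|Z(E)|$ and $\Re Z(E'')\leqslant|Z(E)|$.
\end{enumerate}
For (S3), compare slopes and use $0\leqslant\Im Z(E'),\Im Z(E'')\leqslant\Im Z(E)$. We also use freely that semistability is closed and that stability is open, uniformly for objects of a given class.

\subsection{Tilt stability}

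We use the coordinates of \cite{Mao25}. The tilt slope on $\Coh^\beta$ is $\nu^{\beta,\alpha}=(\ch_2-\alpha\ch_0)/\ch_1^\beta$, and the double tilt is the tilt of $\Coh^\beta$ at $\nu^{\beta,\alpha}=\beta$.

As in \cite{Li25}, we pair classes with polynomials of degree at most three by $\la E,z^n\ra=n!\ch_n(E)$. Thus $\la\cO(k),f\ra=f(k)$ and $\la\cO_p,f\ra=f'''$.

For $s<t$, the \emph{chord} $(s,t)$ is the open segment joining $(s,s^2/2)$ to $(t,t^2/2)$ in the $(\beta,\alpha)$-plane. We attach to it the polynomial $Q=(z-s)(z-t)$. The chord with midpoint $(\beta,\alpha)$ is $(\beta-\omega,\beta+\omega)$, and then $\Im Z^{\beta,\alpha,a}=\frac12\la-,Q\ra$.

An object $F$ is \emph{semistable on the chord} if it is $\nu^{\beta,\alpha}$-semistable of slope $(s+t)/2$ at one point of the chord, or equivalently at all of them. Such an object satisfies
\begin{equation}\label{eq:d}
\la F,Q\ra=0,\qquad d_s:=\la F,z-s\ra\geqslant0,\qquad d_t:=\la F,z-t\ra\geqslant0,\qquad\Delta(F)=d_sd_t,
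\end{equation}
with $d_s+d_t>0$. All this holds on $X$ as well \cite[Section 3.3]{Mao25}. On $\PP^3$ we need the following facts.

\begin{enumerate}
\item[(T1)] The objects $\cO(k)$ for $k>\beta$, and $\cO(k)[1]$ for $k\leqslant\beta$, are tilt-stable \cite[Corollary 3.11]{BMS16}.
\item[(T2)] Among the chords with $\la F,Q\ra=0$, semistability of $F$ is a closed condition. It can be lost only through an exact sequence $0\to F'\to F\to F''\to0$ of objects semistable on the limiting chord, where $F'$ has larger slope on the other side \cite[Appendix B]{BMS16}. We call any such sequence of semistable objects a \emph{decomposition} of $F$.
\item[(T3)] An object of positive rank which is $\nu^{\beta,\alpha}$-semistable for $\alpha\gg0$ is a torsion-free slope semistable sheaf. A slope stable sheaf of slope $>\beta$ is $\nu^{\beta,\alpha}$-stable for $\alpha\gg0$ \cite[Lemma 2.7]{BMS16}.
\item[(T4)] If $F$ is semistable on $(s,t)$, there is a triangle $\widetilde F\to R\mathcal Hom(F,\cO)[1]\to T[-1]$, where $\widetilde F$ is semistable on $(-t,-s)$ and $T$ is a sheaf of finite length \cite[Proposition 5.1.3]{BMT14}.
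\item[(T5)] If $F$ is semistable on $(s,t)$, then $\la F,zQ\ra\leqslant0$. This is the inequality $\ch_3^\beta\leqslant\frac{\omega^2}{6}\ch_1^\beta$ of \cite{Mac14}.
\end{enumerate}
By \eqref{eq:d}, if $\Delta(F)>0$, then both terms of a decomposition have smaller discriminant than $F$.

\subsection{The known family on $\PP^3$}

Let $\fP$ be the set of cubics $f$ with negative real leading coefficient whose roots $\tau_1,\tau_2,\tau_3$ lie in the open upper half plane. By the Hermite--Biehler theorem, the condition on the roots means that $\Im f$ is a positive multiple of some $Q=(z-s)(z-t)$ with $s<t$, and that $\Re f(s)<0<\Re f(t)$.

\begin{thm}[{\cite[Theorems 8.2 and 8.7]{BMS16}, \cite[Theorem 1.3 and Remark 1.4]{Li25}}]\label{thm:known}
There is a continuous family of geometric stability conditions $\sigma_f$ on $\PP^3$, for $f\in\fP$. The central charge is $\la-,f\ra$, and the heart is the double tilt at the midpoint of $(s,t)$. Moreover:
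\begin{enumerate}
\item $\phi^-(E(1))\geqslant\phi^-(E)$ and $\phi^+(E(-1))\leqslant\phi^+(E)$ for all $E\neq0$.
\item Let $E$ be stable of phase $\phi$, and let $t_1<t_2<t_3\leqslant\infty$ be the roots of $\Im(e^{-\pi\ii\phi}f)$. Then $\la E,g\ra=\sum c_ng(t_n)$ for all $g$, where the real numbers $c_n$ weakly alternate in sign, and $g(\infty)$ means $g'''$.
\end{enumerate}
\end{thm}

The category $\cP(1)$ of $\sigma_f$ consists of the extensions of finite length sheaves by objects $F[1]$, with $F$ zero or semistable on $(s,t)$.

\begin{cor}\label{cor:known}
We have $\|\la-,g\ra\|_{\sigma_f}\leqslant\sup_\RR|g/f|$. Each $\cO(k)$ is $\sigma_f$-stable of phase $1+\frac1\pi\sum\arg(k-\tau_n)$, with arguments taken in $(-\pi,0)$.
\end{cor}

\begin{proof}
The argument of $f$ increases by $\pi$ from $t_n$ to $t_{n+1}$. So all $c_nf(t_n)$ lie on the ray through $Z(E)$, which gives the estimate.

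It also follows that the stable classes of a given phase lie in a simplicial cone. If $\cO(k)$ is semistable, its class is primitive and spans an edge of that cone, so $\cO(k)$ is stable. The locus where it is stable is therefore open and closed in the connected set $\fP$. It contains the cubics with $t=k$, where the phase is $0$ as claimed. The formula follows by continuity.
\end{proof}

\section{A stronger Bogomolov--Gieseker type inequality on $\PP^3$}\label{sec:BG}

\subsection{Basic settings}

Fix a chord $(s,t)$, and put $u_j=(j-t)(j+1-t)$ and $v_j=(j-s)(j+1-s)$. Call $j\in\ZZ$ \emph{free} if neither $s$ nor $t$ lies in $(j,j+1)$, that is, if $u_j,v_j\geqslant0$. For polynomials $f,g$, put
\[
W_j(f,g)=g(j)f(j+1)-g(j+1)f(j).
\]
Every real monic cubic can be written as
\begin{equation}\label{eq:P}
P=(z+c)Q+x(z-s)+y(z-t).
\end{equation}
If $\la F,Q\ra=0$, then
\begin{equation}\label{eq:W}
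W_j(P,Q)=u_jv_j-xv_j-yu_j,\qquad\la F,P\ra=\la F,zQ\ra+xd_s+yd_t .
\end{equation}
We also use the classes $e_j=Q(j+1)[\cO(j)]-Q(j)[\cO(j+1)]$. They satisfy
\begin{equation}\label{eq:e}
\la e_j,Q\ra=0,\qquad d_s(e_j)=v_j,\qquad d_t(e_j)=u_j,\qquad\la e_j,P\ra=-W_j(P,Q).
\end{equation}

\begin{defn}
A real monic cubic $P$ is \emph{admissible} for the chord if $W_j(P,Q)\geqslant0$ for all free $j$.
\end{defn}

\begin{thm}\label{thm:BG}
If $F$ is semistable on a chord and $P$ is admissible for it, then $\la F,P\ra\leqslant0$.
\end{thm}

The case $x,y\leqslant0$ is (T5). If $s,t\notin\ZZ$, the theorem also allows $x$ and $y$ to be positive.

\subsection{Short chords}

\begin{lem}\label{lem:chi}
If $F$ is semistable on $(s,t)$ and $n-4<s<t<n$ for an integer $n$, then $\chi(F(-n))\leqslant0$.
\end{lem}

\begin{proof}
At the midpoint of the chord, $\cO(n)$, $F$ and $\cO(n-4)[1]$ are semistable objects of $\Coh^\beta$ with strictly decreasing slopes. Hence $\Hom(\cO(n),F[r])=0$ for $r\leqslant0$, and by Serre duality also for $r\geqslant2$.
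\end{proof}

The next proof follows the method of \cite{Li19}. Put $g_0=z(z+1)$ and $g_1=(z-1)(z-2)$.

\begin{lem}\label{lem:tri}
If $F$ is semistable on $(s,t)$ and $0<t<1$, then $\la F,g_0\ra\leqslant0$ or $\la F,g_1\ra\leqslant0$.
\end{lem}

\begin{proof}
For a polynomial $g$ of degree at most two, we have
\begin{equation}\label{eq:quad}
(t-s)\la F,g\ra=d_s\,g(t)-d_t\,g(s).
\end{equation}
Since $g_0(t),g_1(t)>0$, being a counterexample on a given chord is a strict upper bound on $d_t/d_s$. Positivity of $\la F,g_1\ra$ gives $d_t/d_s<g_1(t)/g_1(s)<(1-t)/(1-s)$. Taking $g=1$ and $g=1-z$ in \eqref{eq:quad}, we see that a counterexample has positive rank and slope $\mu$ with $t\leqslant\mu<1$.

Choose a counterexample $F$, on any such chord, with $(\Delta,\ch_0)$ lexicographically minimal. It has no decomposition, because the term with the smaller ratio $d_t/d_s$ would be a smaller counterexample. By (T2), it is semistable on the whole connected family of chords with $\la F,Q\ra=0$ and $0<t\leqslant\mu$. This family contains chords with $s\to-\infty$. It also contains chords with $s>-1$, because $s=-1$ gives $t=\la F,g_0\ra/\la F,z+1\ra>0$.

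By (T3), $F$ is a slope semistable sheaf. Let $G$ be the reflexive hull of a slope stable factor of $F$ with maximal $\ch_2/\ch_0$. It has the slope of $F$, and its ratio $\ch_2/\ch_0$ is at least that of $F$. By (T3), $G$ is again a minimal counterexample. So is $G^\vee(1)$, since $z\mapsto1-z$ exchanges $g_0$ and $g_1$. Thus each of these sheaves is semistable on a chord with $-1<s<t<1$.

Lemma \ref{lem:chi} gives $\chi(G(-1))\leqslant0$ and $\chi(G^\vee(-2))\leqslant0$. By Serre duality,
\[
\chi(G(-2))=-\chi(G^\vee(-2))+\operatorname{length}\mathcal Ext^1(G,\cO)\geqslant0 .
\]
Hence $\la G,g_0\ra=2\chi(G(-1))-2\chi(G(-2))\leqslant0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:short}
Let $s\in(l,l+1)$ and $t\in(k,k+1)$ with integers $k-l\leqslant1$, and let $F$ be semistable on $(s,t)$. If $P$ is a monic cubic with $W_{l-1}(P,Q)\geqslant0$ and $W_{k+1}(P,Q)\geqslant0$, then $\la F,P\ra\leqslant0$.
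\end{lem}

\begin{proof}
After a twist, $k=0$ and $l\in\{0,-1\}$. Since $u_1/v_1<1<u_{l-1}/v_{l-1}$, we can write
\[
[F]=b\,e_1+b'e_{l-1}+d\,[\cO_p]
\]
with real coefficients. By \eqref{eq:e}, it suffices to prove that $b,b'\geqslant0$ and $d\leqslant0$.

We have $\la e_1,g_1\ra=0$. Also $\la e_1,g_0\ra=2Q(2)-6Q(1)>0$, because $\frac{2-t}{1-t}>2$ and $\frac{2-s}{1-s}>\frac32$. If $b'<0$, then the ratio $d_t/d_s$ is smaller for $F$ than for $e_1$. By \eqref{eq:quad}, this contradicts Lemma \ref{lem:tri}. So $b'\geqslant0$. Applying this to $\widetilde F(l+1)$, with $\widetilde F$ as in (T4), gives $b\geqslant0$.

By Lemma \ref{lem:chi},
\[
0\geqslant\chi(F(-1))=b\,\bigl(Q(2)-4Q(1)\bigr)+d=b\,\bigl(2(s+t)-3st\bigr)+d .
\]
The coefficient of $b$ is nonnegative if $l=0$, or if $l=-1$ and $s+t\geqslant0$. In the remaining case $st<0$ and $s+t<0$, and we use
\[
0\geqslant\chi(F(-3))=b'\bigl(Q(-2)-4Q(-1)\bigr)+d=b'\bigl(-2(s+t)-3st\bigr)+d .
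\]
In all cases $d\leqslant0$.
\end{proof}

\subsection{Reduction to short chords}

\begin{lem}\label{lem:num}
Let $s\in(l,l+1)$ and $t\in(k,k+1)$ with integers $k-l\geqslant2$, and put $J=\{l-1,l+1,k-1,k+1\}$. Let $P$ be a monic cubic with $W_j(P,Q)\geqslant0$ for $j\in J$, and put $\lambda=P/Q$. Then:
\begin{enumerate}
\item $P$ is admissible.
\item If $j,j'\in J$ satisfy $W_j(P,Q)=W_{j'}(P,Q)=0$ and $u_j/v_j>u_{j'}/v_{j'}$, then $\lambda(j)\leqslant\lambda(j')$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma(n)=x/u_n+y/v_n$, so that $\lambda(n+1)-\lambda(n)=1-\gamma(n)$. For free $n$, the inequality $W_n\geqslant0$ means $\gamma(n)\leqslant1$. The equality $W_n=0$ can be written as
\begin{equation}\label{eq:tight}
u_n=x+y\,\frac{u_n}{v_n}\qquad\text{or}\qquad v_n=y+x\,\frac{v_n}{u_n}.
\end{equation}
If $x,y\leqslant0$, then $W_n>0$ for all free $n$ and there is nothing to prove.

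Suppose that $x,y\geqslant0$. Then $\gamma$ is nondecreasing for $n\leqslant l-1$, convex on $[l+1,k-1]$, and nonincreasing for $n\geqslant k+1$. This gives (1). Moreover $\gamma(k)\leqslant y/v_k\leqslant y/v_{k-1}\leqslant1$, and similarly $\gamma(l)\leqslant1$. So $\lambda$ is nondecreasing on $\ZZ$. In (2), equation \eqref{eq:tight} gives $u_j\geqslant u_{j'}$ and $v_j\leqslant v_{j'}$. As $v_n-u_n=(t-s)(2n+1-s-t)$ is strictly increasing in $n$, we get $j\leqslant j'$. This proves (2).

Suppose that $y<0<x$. For free $n$, the inequality $W_n\geqslant0$ means $x\leqslant c_n:=u_n+|y|u_n/v_n$. Both $u_n$ and $u_n/v_n$ strictly decrease on $[l+1,k-1]$ and strictly increase for $n\geqslant k+1$. For $n\leqslant l-1$, both exceed their values at $k+1$. This gives (1), and shows that $\{j,j'\}=\{k-1,k+1\}$ in (2). By \eqref{eq:tight} we have $v_j<v_{j'}$, so $j=k-1$. Since $\gamma(k)<0$, we get $\lambda(k-1)=\lambda(k)<\lambda(k+1)$.

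The case $x<0<y$ follows from the last one by the reflection $z\mapsto-z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
Suppose first that $d_t=0$. Then $t\in\ZZ$, by \eqref{eq:quad} and Lemma \ref{lem:tri} applied to a twist of $F$. The index $t$ is free and $W_t=-xv_t$, so $x\leqslant0$. The claim now follows from (T5) and \eqref{eq:W}. If $d_s=0$, then $s\in\ZZ$ by (T4), and we argue in the same way with the index $s-1$. So every counterexample has $\Delta>0$.

Put $l=\lfloor s\rfloor$ and $k=\lceil t\rceil-1$. Choose a counterexample $(F,Q,P)$ with $\Delta(F)$ minimal, and among these with $k-l$ minimal. By linearity, $F$ has no decomposition on any chord on which it is a counterexample.

Let $h=\ch_1(F)-z\ch_0(F)$. Then $\la F,h\ra=0$, $h(s)=d_s>0$ and $h(t)=d_t>0$. Consider $Q_\theta=Q+\theta h$ for $\theta\geqslant0$. As $\theta$ grows, its two roots move strictly towards each other until they meet. By (T2), $F$ is semistable on the chord of $Q_\theta$ for small $\theta$.

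Put $J=\{l-1,k+1\}$ if $k-l\leqslant1$, and $J=\{l\pm1,k\pm1\}$ otherwise. These indices are free and satisfy $u_j+v_j>0$. After decreasing $x$ and $y$ slightly, we may assume that $W_j(P,Q)>0$ for $j\in J$, while still $\la F,P\ra>0$. If $k-l\leqslant1$, this contradicts Lemma \ref{lem:short} for $Q_\theta$ with $\theta>0$ small. Hence $k-l\geqslant2$.

Let $\theta_1$ be the first positive parameter at which a root of $Q_\theta$ is an integer. Consider
\[
\Sigma=\{(\theta,\varphi)\in[0,\theta_1]\times\RR\mid W_j(P+\varphi h,Q+\theta h)\geqslant0\text{ for all }j\in J\}.
\]
As $W_j(h,h)=0$, the inequalities are affine linear, so $\Sigma$ is a polyhedron. Its projection to the $\theta$-axis is a closed interval $[0,\theta_0]$ with $\theta_0>0$.

We claim that $\theta_0=\theta_1$. Otherwise take $(\theta_0,\varphi_0)\in\Sigma$, and put $P'=P+\varphi_0h$, $Q'=Q_{\theta_0}$ and $\lambda=P'/Q'$. In this paragraph $s,t,u_j,v_j,d_s,d_t$ refer to $Q'$. If $j\in J$ and $W_j(P',Q')=0$, then $P'=\lambda(j)Q'$ at both $j$ and $j+1$. Therefore
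\[
W_j(P'+\varphi h,Q'+\theta h)=\bigl(\varphi-\theta\lambda(j)\bigr)W_j(h,Q')=\bigl(\varphi-\theta\lambda(j)\bigr)\frac{d_su_j-d_tv_j}{t-s}.
\]
Such an index imposes $\varphi\geqslant\theta\lambda(j)$ if $u_j/v_j>d_t/d_s$, and $\varphi\leqslant\theta\lambda(j)$ if $u_j/v_j<d_t/d_s$. It imposes nothing in the case of equality. By Lemma \ref{lem:num}(2), these conditions have a common solution with $\theta=1$. A small step in that direction stays in $\Sigma$, contrary to the definition of $\theta_0$. This proves the claim.

Join $(0,0)$ to a point $(\theta_1,\varphi_1)$ by a segment in $\Sigma$. For $\theta<\theta_1$, the corresponding cubic $P+\varphi h$ is admissible for $Q_\theta$ by Lemma \ref{lem:num}(1), and $\la F,P+\varphi h\ra=\la F,P\ra>0$. By minimality and (T2), $F$ stays semistable for all $\theta\leqslant\theta_1$.

From now on $s,t,x,y$ and the other quantities refer to $Q_1=Q_{\theta_1}$ and $P_1=P+\varphi_1h$. By continuity, $W_j(P_1,Q_1)\geqslant0$ for $j\neq k,l$.

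Suppose that $t-s>1$. The index $k$ is free only if $t=k$. In that case $W_{k-1}=-xv_{k-1}$ with $v_{k-1}>0$, so $x\leqslant0$ and $W_k=-xv_k\geqslant0$. The index $l$ is treated symmetrically. Thus $(F,Q_1,P_1)$ is a counterexample with a smaller value of $k-l$, which is impossible.

The only other case is $(s,t)=(k-1,k)$. Then $Q_\theta=(\theta-\theta_1)h$ at $k-1$ and at $k$. So the inequality $W_{k-1}\geqslant0$ along the segment says that
\[
0\geqslant W_{k-1}(P,h)=W_{k-1}(P_1,h)=xd_s+yd_t .
\]
By (T5) and \eqref{eq:W} we get $\la F,P_1\ra\leqslant0$, again a contradiction.
\end{proof}

\section{Geometric stability conditions on the canonical bundle of $\PP^3$}\label{sec:geo}

\subsection{Passing to the total space}

The next statement is an instance of the inducing technique of \cite{Pol07}; compare \cite{IQ23} and \cite[Section 7]{LLL26}. We include a direct proof.

\begin{prop}\label{prop:ind}
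For $f\in\fP$, the categories $\{E\mid\pi_*E\in\cP_{\sigma_f}(\phi)\}$ define a geometric stability condition $\sigma_f^X$ on $D^b_0(X)$, depending continuously on $f$. Its heart is $\Coh_0^{\beta,\alpha}(X)$, where $(\beta,\alpha)$ is the midpoint of the chord of $\Im f$.
\end{prop}

\begin{proof}
Let $0\neq E\in D^b_0(X)$ and $\phi=\phi^+(\pi_*E)$. The fibre coordinate gives a triangle $i^!E\to\pi_*E\to\pi_*E(-4)$. It acts nilpotently, so $\pi_*E$ is a direct summand of an iterated extension of the objects $i^!E(-4n)$ with $n\geqslant0$. By Theorem \ref{thm:known}(1), $\phi^+(i^!E)\geqslant\phi$.

Choose a nonzero map $G\to i^!E$ with $G$ stable of phase at least $\phi$. Since $\Hom(G,\pi_*E(-4)[-1])=0$, the composite $G\to\pi_*E$ is nonzero. So $G$ has phase $\phi$ and embeds in the first Harder--Narasimhan factor of $\pi_*E$. Passing to the cone of $i_*G\to E$ removes one stable factor from $\pi_*E$. By induction, $E$ is filtered by objects $i_*G$, with $G$ stable of nonincreasing phases.

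By \eqref{eq:hom} and Theorem \ref{thm:known}(1), there is no nonzero map from such an object to one of smaller phase. We have therefore obtained a slicing. The support property, continuity and stability of points are inherited through $\pi_*$.

The heart is generated by $i_*\Coh^{\beta,\alpha}(\PP^3)$. It is contained in $\Coh_0^{\beta,\alpha}(X)$, because $i_*$ preserves tilt-semistability \cite[Proposition 3.23]{Mao25}. An inclusion of bounded hearts is an equality.
\end{proof}

\begin{cor}\label{cor:BGX}
Theorem \ref{thm:BG} holds in $D^b_0(X)$.
\end{cor}

\begin{proof}
If $F$ is semistable on a chord, then $F[1]$ has phase $1$ for any $\sigma_f^X$ with this chord. Hence $[F]=[F']-n[\cO_p]$, where $F'$ is semistable on the same chord on $\PP^3$ and $n\geqslant0$.
\end{proof}

\subsection{The support property}

Fix $(\beta,\alpha)$, with chord $(s,t)=(\beta-\omega,\beta+\omega)$. Let $\cA\subset\cD$ be the double tilt and $B=\frac12\la-,Q\ra$. For an object of finite tilt slope, $B=(\nu^{\beta,\alpha}-\beta)\ch_1^\beta$.

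\begin{lem}\label{lem:speed}
Let $W$ be a real linear combination of $\ch_0$ and $\ch_1$, and let $\delta,C>0$. There is a constant $C'$ with the following property. Suppose that $\sigma=(R+\ii B,\cA)$ is a stability condition, and that
\[
|W(F)|\leqslant C\bigl(R(F)+C|B(F)|\bigr)
\]
for all $\nu^{\beta,\alpha}$-semistable $F$ with $|\nu^{\beta,\alpha}(F)-\beta|<\delta$. Then $\|W\|_\sigma\leqslant C'$.
\end{lem}

\begin{proof}
Let $E\in\cA$ be $\sigma$-semistable. The tilt Harder--Narasimhan filtrations of its two cohomology objects in $\Coh^\beta$ give a filtration of $E$ in $\cA$. The factors with slope within $\delta$ of $\beta$ form a subobject $E'$, coming from degree $-1$, and a quotient $E''$, coming from degree $0$. By the hypothesis and (S3),
\[
|W(E')|+|W(E'')|\leqslant C\bigl(-R(E')+R(E'')+CB(E)\bigr)\leqslant C(2+C)|Z(E)|.
\]
On tilt-semistable objects, $\Delta\geqslant0$ bounds $|\ch_0|$ by a constant multiple of $\ch_1^\beta+|B|$. The remaining factors satisfy $\delta|\ch_1^\beta|\leqslant B$, so on them $|W|$ is bounded by a constant multiple of $B$. Their values of $B$ add up to at most $B(E)$.
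\end{proof}

\begin{thm}\label{thm:stab}
Suppose that $\beta\pm\omega\notin\ZZ$. Let $Z$ be a central charge with $\Im Z=B$ and $Z(\cO_p)=-1$. Assume that
\[
\Im\frac{Z(\cO(j+1))}{Z(\cO(j))}>0
\]
for every $j\in\ZZ$ such that $(j,j+1)$ contains neither $\beta-\omega$ nor $\beta+\omega$. Then $(Z,\cA)$ is a geometric stability condition on $\cD$. In particular, Theorem \ref{thm:A}(1) holds.
\end{thm}

\begin{proof}
Write $\Re Z=-\frac16\la-,P\ra$ with $P$ as in \eqref{eq:P}. The hypothesis says that $x/u_j+y/v_j<1$ for all free $j$. The left side tends to zero as $|j|\to\infty$. So for some $\eta>0$, the cubic $P+6\eta(z-\beta)$ is admissible for all chords near $(s,t)$.

A tilt-semistable object $F$ with slope near $\beta$ is semistable on such a chord. Theorem \ref{thm:BG} and Corollary \ref{cor:BGX} give $\Re Z(F)\geqslant\eta\ch_1^\beta(F)$.

Consider $Z_r=Z+r\ch_1^\beta$ for $r\geqslant0$. For large $r$ the corresponding cubic is in $\fP$, so $(Z_r,\cA)$ is a geometric stability condition. Now decrease $r$. By (S2), the heart stays equal to $\cA$ and the skyscraper sheaves stay stable. By Lemma \ref{lem:speed} with $W=\ch_1^\beta$, the speed is bounded independently of $r$. By (S1), the path reaches $r=0$.

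For $Z^{\beta,\alpha,a}$ we have $P=(z-\beta)^3-6a(z-\beta)$, so $x=y=3(\omega^2/6-a)$. The hypothesis becomes $a>\omega^2/6-\varepsilon(\beta,\alpha)$. The case $\varepsilon=0$ of Theorem \ref{thm:A}(1) is contained in Theorem \ref{thm:known} and Proposition \ref{prop:ind}.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Under the hypotheses of Theorem \ref{thm:A}(2), a positive multiple of $e_j$ is the class of an object $F$ which is semistable on $(s,t)$. Consequently, Theorem \ref{thm:A}(2) holds.
\end{prop}

\begin{proof}
Given $F$, the object $i_*F[1]$ lies in the heart. By \eqref{eq:e}, its central charge is a positive multiple of the real number $-W_j(P,Q)$. This number is nonnegative for $a\leqslant\omega^2/6-\varepsilon(\beta,\alpha)$, which proves the last assertion.

Let $\rho\in(3,2+\sqrt3)$ be $Q(j+1)/Q(j)$ or its inverse. Write $\rho=n/m$ with positive integers $m,n$. Since $m^2+n^2<4mn$, the Kronecker quiver with four arrows has a stable representation of dimension $(m,n)$ \cite{Kac80,Sch92}. The associated map $\cO(-1)^m\to\cO^n$ is injective on every fibre. Indeed, a kernel vector would give a subrepresentation of dimension $(1,n')$ with $n'\leqslant3$. Let $K$ be the cokernel bundle. It has slope $1/(\rho-1)<\frac12$, and $\la K,g_0\ra=0<\la K,g_1\ra$.

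Let $G$ be $K$ or $K^\vee(1)$. Let $I(G)$ be the connected family of chords $(s',t')$ whose polynomial annihilates $G$ and for which $0<t'<\mu(G)$. On such a chord, Lemma \ref{lem:tri} and \eqref{eq:quad} show that no semistable object has a smaller ratio $d_{t'}/d_{s'}$ than the class of $G$. Hence both terms of a decomposition of $G$ have $(\ch_0,\ch_1,\ch_2)$ proportional to that of $G$. By (T2), $G$ is semistable on all of $I(G)$ as soon as it is semistable on one of its chords.

On the chord $(-1,0)$, the bundle $K$ is an extension of $\cO(-1)^m[1]$ by $\cO^n$. The objects $\cO[1]$ and $\cO(-1)[2]$ are simple in the corresponding category $\cP(1)$, by Corollary \ref{cor:known}. So decompositions of $K$ come from subrepresentations. One of dimension $(m',n')$ destabilizes $K$ on nearby chords of $I(K)$ only if $n'<\rho m'$, which stability excludes. Thus $K$ is semistable on $I(K)$, and it is slope semistable by (T3).

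Then $K^\vee(1)$ is slope semistable. By (T3) and Lemma \ref{lem:tri}, none of its slope stable factors has a larger ratio $\ch_2/\ch_0$ than $K^\vee(1)$. So they all have the same ratio. By (T3) again, $K^\vee(1)$ is semistable on the long chords of $I(K^\vee(1))$, and hence on all of them.

Suppose that $e_j$ has positive rank. Its slope exceeds $t$, because $d_t(e_j)>0$.
\begin{itemize}
\item If $j+1<t$, then $e_j$ is a positive multiple of $[K(j+1)]$. We take $F=K(j+1)$.
\item Otherwise $j>t$, and $e_j$ is a positive multiple of $[K^\vee(j)]$. Here $t>j-1$, since otherwise the index $j-1$ would give a smaller value in \eqref{eq:eps}. We take $F=K^\vee(j)$.
\end{itemize}
If $e_j$ has negative rank, apply this to the chord $(-t,-s)$ and the index $-j-1$, and use (T4). Here $T=0$, because the sheaf being dualized is locally free.
\end{proof}

\section{Part of the boundary of the geometric locus}\label{sec:bd}

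We construct boundary points by making the mass of $\cO$ small and then changing its phase. For the general idea of deforming around massless objects, see \cite{BPPW22}.

\subsection{Rotating the structure sheaf}

The objects $S_j=\Omega^j(j)[j]$, for $0\leqslant j\leqslant3$, are the simple objects of a finite length heart $\cB\subset\cD$ \cite{Bri05}. We have $S_0=\cO$. Each space $\Ext^r(S_j,S_{j'})$ has dimension at most $6$. For $r>0$ the space $\Ext^r(\cO,\cO)$ vanishes, except that $\Ext^4_X(\cO,\cO)=\mathbb C$.

Let $n_{j,k}(E)$ be the multiplicity of $S_j$ in $H^{-k}_\cB(E)$. These numbers are subadditive in triangles and are preserved by $\pi_*$. Let $\ell(E)$ be their sum, and let $\ell'(E)$ be the sum of those with $j\neq0$.

\begin{defn}
A stability condition $\sigma$ is \emph{$A$-bounded} if $\ell'(E)\leqslant A\,m_\sigma(E)$ for all $E$, and if $n_{j,k}(E)\neq0$ implies $|\phi-k|\leqslant A$ for $E\in\cP(\phi)$.
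\end{defn}

By (S1), this property persists along a path of length $L$, with a constant that depends only on $A$ and $L$.

\begin{lem}\label{lem:light}
Let $\sigma$ be $A$-bounded, and let $\cO$ be semistable with $|Z(\cO)|<1/A$. Then $\cO$ is stable. Every stable object $E$ which is not a shift of $\cO$ satisfies $\ell(E)\leqslant C|Z(E)|$, where $C$ depends only on $A$.
\end{lem}

\begin{proof}
The multiplicity of $\cO$ in an object $G\in\cB$ is at most $\hom(\cO,G)$ plus the sum of $\hom(\cO,S[1])$ over the composition factors $S$ of $G$. Combining this with the spectral sequence $\Ext^r(\cO,H^q_\cB(E))\Rightarrow\Ext^{r+q}(\cO,E)$, and arguing dually, we obtain
\begin{align*}
n_{0,k}(E)&\leqslant\hom(\cO[k],E)+n_{0,k+3}(E)+6\ell'(E),\\
n_{0,k}(E)&\leqslant\hom(E,\cO[k])+n_{0,k-3}(E)+6\ell'(E).
\end{align*}
Let $E$ be stable. The first $\hom$ vanishes if $\phi(\cO[k])>\phi(E)$, and the second if $\phi(\cO[k])<\phi(E)$. If $\ell'(E)=0$, induction on $k$ from both ends shows that $E$ is a shift of $\cO$. This applies to the stable factors of $\cO$, whose masses are less than $1/A$. So $\cO$ is stable.

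If $E$ is not a shift of $\cO$, both $\hom$ terms vanish for equal phases too. At most $2A+1$ values of $k$ occur. The same induction gives $n_{0,k}(E)\leqslant6(2A+1)\ell'(E)$, and $\ell'(E)\leqslant A|Z(E)|$.
\end{proof}

\begin{lem}\label{lem:rot}
Let $Z_*$ and $W$ be linear forms with $Z_*(\cO)=0\neq W(\cO)$. Suppose that for each small $\eta>0$ we are given an $A$-bounded stability condition with central charge $Z_*+\eta W$ for which $\cO$ is semistable, where $A$ is independent of $\eta$.

Then for small $\eta$ the path $Z_*+\eta e^{\pi\ii r}W$, $0\leqslant r\leqslant2$, lifts from this stability condition. Along the lift, $\cO$ is stable. The stable objects which are not shifts of $\cO$ satisfy $\ell(E)\leqslant C|Z(E)|$, with $C$ independent of $\eta$ and $r$.
\end{lem}

\begin{proof}
As long as the lift has length at most $2\pi+1$, it is $A'$-bounded for some $A'$ independent of $\eta$. For small $\eta$, Lemma \ref{lem:light} shows that semistability of $\cO$ is open and closed along this part of the lift. So the conclusions of that lemma hold on it.

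The contribution of $\cO$ to the speed is $\pi$, and that of the other stable objects is $O(\eta)$. Thus the speed equals $\pi$ for small $\eta$, and the length never exceeds $2\pi$. By (S1), the whole path lifts.
\end{proof}

\begin{lem}\label{lem:bdd}
Let $f_*$ be a cubic with negative real leading coefficient, with one root at $0$ and two roots in the open upper half plane. Assume that $0$ is a simple root of $\Im f_*$. Let $g$ be a real polynomial with $g(0)\neq0$, such that $f_\eta=f_*+\eta g\in\fP$ for small $\eta>0$. Then $\sigma_{f_\eta}$ and $\sigma^X_{f_\eta}$ are $A$-bounded for small $\eta$, with $A$ independent of $\eta$.
\end{lem}

\begin{proof}
It suffices to treat $\PP^3$. We may assume that the leading coefficient of $f_\eta$ has been rescaled to $-1/6$. The root of $f_\eta$ near zero is $\tau_1=-\eta g(0)/f_*'(0)+O(\eta^2)$. Since $f_*'(0)\notin\RR$, the ratio $|\tau_1|/\Im\tau_1$ is bounded.

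Fix a small $\delta>0$. Move $\tau_2$ and $\tau_3$ along segments to $-\frac12+\ii\delta$, and rotate $\tau_1$ about $0$ to the argument $\pi-\delta$. By Corollary \ref{cor:known}, the speed is at most $\sum|\dot\tau_n|/\Im\tau_n$. So the length is bounded independently of $\eta$, and it suffices to consider the endpoint.

At the endpoint, the objects $\cO(k)$ and $\cO(k-4)[3]$, for $0\leqslant k\leqslant3$, are stable with phases in $(\frac12,\frac32)$. For $E\in\cP(\frac12,\frac32]$, Serre duality then gives $\Hom(\cO(k),E[r])=0$ for $r\neq0$. Hence $\cP(\frac12,\frac32]=\cB$.

We have $\Re Z(S_0)<0$. As $\delta,\eta\to0$, the cubic tends to $-z(z+\frac12)^2/6$, and the charges of $S_1,S_2,S_3$ tend to $-\frac9{24},-\frac{14}{24},-\frac1{24}$. So the endpoint is $25$-bounded for small $\delta$ and $\eta$.
\end{proof}

\subsection{Boundary points}

\begin{thm}\label{thm:wall}
Let $\beta<0$, and put $a_*=\beta^2/6$ and $Z_a=Z^{\beta,\beta^2,a}$.
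\begin{enumerate}
\item The inequality \eqref{eq:conj} holds for some $a_0<a_*$ if and only if $2\beta\notin\ZZ$.
\item If $2\beta\notin\ZZ$ and $\eta>0$ is small, then $(Z_{a_*-\eta},\Coh_0^{\beta,i_*\cO}(X))\in\partial\Stab^\geo(D^b_0(X))$.
\end{enumerate}
\end{thm}

\begin{proof}
The chord is $(s,t)=(2\beta,0)$. If $2\beta\in\ZZ$, then $F=\cO(2\beta)[1]$ is semistable on it and satisfies $\ch_3^\beta(F)=a_*\ch_1^\beta(F)$. By \eqref{eq:hom}, $\Hom_X(\cO,F)=0$. So no $a_0$ exists. From now on assume $2\beta\notin\ZZ$, and write $\sigma_a=(Z_a,\cA)$ for $a>a_*$.

\emph{Step 1: the $\sigma_{a_*+\eta}$ are $A$-bounded, uniformly for small $\eta$.}
In \eqref{eq:P} we have $x=y=-3\eta$. If we replace $y$ by $-1$, then Lemma \ref{lem:bdd} applies. Indeed, for $\eta=0$ the roots other than $0$ solve $z+c-1/(z-s)=3\ii$, so they lie in the upper half plane.

It remains to bound the speed as $y$ goes from $-1$ to $-3\eta$. The derivative of the central charge is a multiple of $\ch_1$. Since $s\notin\ZZ$, there is $\delta_0>0$ such that $zQ'+\delta_0(z-t')$ is admissible for every nearby chord $(s',t')$, where $Q'$ is the polynomial of that chord.

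Let $F$ be $\nu^{\beta,\beta^2}$-semistable with slope near $\beta$, and let $(s',t')$ be its chord. Then $|s-s'|+|t'|=O(|B(F)|/\ch_1^\beta(F))$, and $\ch_n(F)=O(\ch_1^\beta(F))$ for $n\leqslant2$. Since $x,y\in[-1,0]$, Corollary \ref{cor:BGX} gives
\[
\la F,P\ra\leqslant\la F,zQ'\ra+O(|B(F)|)\leqslant-\delta_0|\ch_1(F)|+O(|B(F)|),
\]
uniformly in $x$ and $y$. Lemma \ref{lem:speed} with $W=\ch_1$ now bounds the speed.

\emph{Step 2: the inequality.}
The category $\cP(0)$ of $\sigma_{a_*+\eta}$ does not depend on $\eta$, and $\cO$ is a simple object of it. Apply Lemma \ref{lem:light} and let $\eta\to0$. Every other simple object $E$ then satisfies $\ell(E)\leqslant CZ_{a_*}(E)$.

Let $F$ be as in \eqref{eq:conj}, so that $F\in\cP(0)$. Let $E_1,\dots,E_n$ be its composition factors other than $\cO$. As $\Hom(\cO,F)=0$, the multiplicity of $\cO$ in $F$ is at most $\sum\hom(\cO,E_k[1])\leqslant6\sum\ell(E_k)$. Therefore
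\[
\ch_1^\beta(F)\leqslant C'Z_{a_*}(F)=C'\bigl(a_*\ch_1^\beta(F)-\ch_3^\beta(F)\bigr)
\]
for a constant $C'>0$. So $a_0=a_*-1/C'$ works.

\emph{Step 3: a boundary point.}
By Lemma \ref{lem:rot}, the family $\sigma_a$ extends continuously to complex $a\neq a_*$ near $a_*$ with $\Im a\geqslant0$. Fix a small $\eta$, and write $\sigma_{a_*+\eta}=(Z,\cP)$ and $\sigma'=\sigma_{a_*-\eta}=(Z',\cP')$. Then $\cO$ is $\sigma'$-stable of phase $1$.

On a horizontal segment $\Im a=\xi>0$, the imaginary part $B+\xi\ch_1^\beta$ of the central charge is constant. By (S2), the heart $\cA_\xi$ is constant there. For small $\xi$ the skyscraper sheaves are stable of phase $1$ at $a_*+\eta+\ii\xi$, and hence along the segment.

Thus $\sigma'$ is a limit of geometric stability conditions. It is not geometric, because there is a nonzero map $\cO\to\cO_p$ in $\cP'(1)$.

\emph{Step 4: the heart.}
We claim that $\cP'(0,1]\subset\cP[0,1]$. Let $E$ be $\sigma'$-stable with phase in $(0,1]$. If $E\in\cA_\xi$ for arbitrarily small $\xi$, then $E\in\cP[0,1]$.

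Otherwise $G=E[-1]$ lies in $\cP'(0)$, and in $\cA_\xi$ for all small $\xi$. Then $G\in\cP[0,1]$ and $B(G)=0$. Suppose that a stable object $G_1\in\cP(1)$ maps nontrivially to $G$. Its phase at $a_*+\eta+\ii\xi$ is at most $1$, so $\ch_1^\beta(G_1)\geqslant0$. This forces $G_1$ to be a skyscraper sheaf, which is impossible because $G\in\cP'(0)$. Hence $G\in\cP(0)$, and the claim follows.

The heart $\Coh_0^{\beta,i_*\cO}(X)$ is generated by $\cO$ and a subcategory of $\cA$, so it also lies in $\cP[0,1]$. By Step 2 and \cite[Proposition 5.5]{Mao25}, $Z'$ is a stability function on it.

By \cite[Lemma 1.1.2]{Pol07}, the two hearts are tilts of $\cP(-\frac12,\frac12]$, at torsion pairs $(\mathcal T_1,\mathcal F_1)$ and $(\mathcal T_2,\mathcal F_2)$. Since they have a common stability function, $\mathcal T_1\cap\mathcal F_2=\mathcal T_2\cap\mathcal F_1=0$. So the torsion pairs agree, and so do the hearts.
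\end{proof}

\section{Comparison of the two geometric loci}\label{sec:comp}

\begin{thm}\label{thm:comp}
There is no continuous map $\Phi\colon\Stab^\geo(D^b(\PP^3))\to\Stab(D^b_0(X))$ which preserves central charges and satisfies $\Phi(\sigma_f)=\sigma_f^X$ for some $f\in\fP$.
\end{thm}

\begin{proof}
We construct a path of geometric stability conditions on $\PP^3$ whose central charges do not lift to $X$. Define $Z_*$ by
\[
Z_*(\cO(k))=k+\binom k2-\binom k3+\ii\,\frac{k(k-6)}2 .
\]
Then $\Re Z_*$ takes integer values, and $Z_*(\cO)=0$, $Z_*(\cO(6))=1$ and $Z_*(\cO_p)=-1$. Put $Z_w=Z_*+w\chi$, where $\chi$ is the Euler characteristic. Let $M$ be the kernel of the evaluation map $\cO^{84}\to\cO(6)$, and let $I_p$ be the ideal sheaf of $p\in\PP^3$. Then
\[
Z_w(\cO)=w,\qquad Z_w(M)=Z_w(I_p[1])=-1 .
\]

For small $\eta>0$, the cubic of $Z_{-\eta}$ lies in $\fP$, with chord $(0,6)$. There $\cO$ has phase $-1$ and $\cO(6)$ has phase $0$. By Lemmas \ref{lem:bdd} and \ref{lem:rot}, the path $w=\eta e^{\pi\ii r}$, $-1\leqslant r\leqslant1$, lifts to a path $\sigma_r$ on $\PP^3$ and to a path $\widetilde\sigma_r$ on $X$. For both, $\cO$ is stable of phase $r$.

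\emph{Step 1: a criterion.}
Let $E$ be semistable at a point of either path, with $Z_*(E)=\pm1$ and $|\chi(E)|\leqslant84$. By Lemma \ref{lem:rot}, the stable factors $G$ of $E$ which are not shifts of $\cO$ have classes in a finite set and masses bounded below, independently of $\eta$. For small $\eta$, each $\Re Z_*(G)$ is therefore a nonzero integer with the sign of $Z_*(E)$. So there is exactly one such factor.

It follows that $E$ is stable, unless a shift of $\cO$ of the same phase is a subobject or a quotient of $E$.

\emph{Step 2: a stable object on $X$.}
By \eqref{eq:hom}, $\Ext^*_X(\cO,\cO(6))$ has dimensions $84$ and $10$, in degrees $0$ and $1$. Likewise $\Ext^*_X(\cO,M)$ has dimensions $10$ and $84$, in degrees $2$ and $4$. The groups in the other direction are given by Serre duality in dimension four. For small $\eta$, the phases of $\cO(6)$ and $M$ can differ from $r$ by an integer only when $r\in\ZZ$.

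By Step 1, $\cO(6)$ is $\widetilde\sigma_r$-stable for $r<0$. At $r=0$ it has the subobject $\cO^{84}$, with quotient $M[1]$. By Step 1 again, $M$ is stable of phase $-1$ for $0\leqslant r<1$.

At $r=1$, the object $M[2]$ is semistable of phase $1$ and has the subobject $\cO^{10}$. The quotient $N$ satisfies $\Hom(\cO,N)=\Hom(N,\cO)=0$. Hence $N$ is $\widetilde\sigma_1$-stable, of class $[M]-10[\cO]$.

\emph{Step 3: continuing the path on $\PP^3$.}
By Step 1, $\cO_p$ is $\sigma_r$-stable for $r<1$. At $r=1$ it is the nonsplit extension of the stable object $I_p[1]$ by $\cO$.

At $r=-1$, the line bundle $\cO(-4)$ is stable, and its phase converges to a number in $(-2,-1)$ as $\eta\to0$. For any $r$, choose a $\sigma_r$-stable object $G$ of phase $\phi_r^+(\cO(-4))$ with a nonzero map to $\cO(-4)$. If $G$ is a shift of $\cO$, then $G=\cO[-3]$, whose phase is at most $-2$. Otherwise the phase of $G$ varies at rate $O(\eta)$, and it bounds $\phi^+(\cO(-4))$ from below near $r$.

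So the upper left derivative of the continuous function $\phi^+_r(\cO(-4))$ is at most $O(\eta)$ wherever this function exceeds $-2$. Fix $\eta$ small. Then $\phi_1^+(\cO(-4)[3])\leqslant1+\kappa$ for some $\kappa\in[\frac34,1)$.

Let $E$ be $\sigma_1$-semistable of phase $\phi\in(0,1]$. By Serre duality, $H^n(E)\neq0$ implies $1\leqslant\phi+n\leqslant1+\kappa$. Hence
\begin{equation}\label{eq:sign}
\chi(E)\geqslant0\ \text{ if }\phi>\kappa,\qquad\chi(E)\leqslant0\ \text{ if }\phi\leqslant\kappa .
\end{equation}

Now continue from $\sigma_1$ along $w=-u$, for $\eta\leqslant u\leqslant\frac1{10}$. By (S2), the heart and $\cP(1)$ stay constant. Let $E$ be an object of the heart which is semistable at $w=-u$. Its $\sigma_1$-Harder--Narasimhan filtration gives a subobject $E'$ with phases $>\kappa$ and a quotient $E''$ with phases $<1-\kappa$. By \eqref{eq:sign} and (S3),
\begin{align*}
m_{\sigma_1}(E')&\leqslant-\sqrt2\,\Re Z_{-u}(E')\leqslant\sqrt2\,|Z_{-u}(E)|,\\
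m_{\sigma_1}(E'')&\leqslant\sqrt2\,\Re Z_{-u}(E'')\leqslant\sqrt2\,|Z_{-u}(E)|.
\end{align*}
The remaining factors have total $\sigma_1$-mass at most $\Im Z_{-u}(E)/\sin(\pi\kappa)$. So the support property holds uniformly in $u$, and the path lifts up to $u=\frac1{10}$. Along this segment, $\cO_p$ keeps the two stable factors $\cO$ and $I_p[1]$.

\emph{Step 4: perturbation.}
For small $\xi>0$, replace $Z_w$ along the whole path by
\[
Z^\xi_w=Z_*+(1-\ii\xi)\,w\chi-\ii\,\frac{\xi}{6}\ch_1 .
\]
Then $Z^\xi_w(\cO)=(1-\ii\xi)w$, $Z^\xi_w(M)=-1+\ii\xi$ and $Z^\xi_w(I_p[1])=-1$. By compactness, the perturbed path lifts on $\PP^3$, close to the original one.

This lift is geometric. Where $\cO_p$ was stable, it remains so. Near the remaining part of the path, its only possible destabilizing subobject is $\cO$. The phase of $\cO$ is now less than the phase $1$ of $I_p[1]$, so $\cO$ does not destabilize.

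Suppose that $\Phi$ exists. By uniqueness of lifts, $\Phi(\sigma_f)=\sigma_f^X$ for all $f\in\fP$. For small $\xi$, the image of the perturbed arc therefore ends close to $\widetilde\sigma_1$, so $N$ is stable at that endpoint.

Along the segment $w=-u$, the form $\Im\bigl(Z^\xi_w/(1-\ii\xi)\bigr)$ is constant, and it vanishes on $N$. By (S2), applied after a rotation, $N$ stays semistable along the image of this segment. But
\[
Z^\xi_{-u}(N)=(1-10u)(-1+\ii\xi)
\]
vanishes at $u=\frac1{10}$. This is a contradiction.
\end{proof}

\end{document}
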